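\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{pf}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\prusa}{Pr{\r{u}}{\v s}a}
\newcommand{\SUB}{\mathrm{SUB}}
\newcommand{\grid}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{The parsing exponent of regional tile grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Regional tile grammars extend context-free grammars to pictures, and include the grammars of Siromoney, Matz and \prusa{}. With nonterminal set $N$, their known parser takes time $O((mn)^{2|N|+2})$ on a picture of size $(m,n)$. We lower the exponent to $4.5\sqrt{|N|+1}$. We prove, with no complexity assumption, that the square root is optimal for monotone parsers, a class that contains the tabular algorithms of CKY type. In terms of a width parameter of the rules, the optimal monotone exponent is determined exactly. For unrestricted algorithms, the exponent grows like that of detecting a planar subgraph, and it can be made independent of the grammar if and only if the exponent of $k$-Clique is bounded. Polynomial-time parsing is also extended to non-regional tile grammars whose rules have bounded treewidth.
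\end{abstract}

\section{Introduction}

Every context-free string grammar can be parsed in cubic time by the Cocke-Kasami-Younger (CKY) algorithm \cite{CKY}, and the grammar affects only the constant factor. For pictures the situation is less uniform. Parsing is NP-complete for \emph{tile grammars} \cite{TRG,PCC}. For the much weaker context-free Kolam grammars it takes time $O(m^2n^2(m+n))$ on a picture with $m$ rows and $n$ columns \cite{Kolam}. For \prusa{}'s grammars \cite{Prusa}, whose rules are grids with $a$ rows and $b$ columns, trying all positions of the grid lines takes time $O(m^{a+1}n^{b+1})$.

Pradella, Cherubini and Crespi Reghizzi \cite{RTG1,PCC} introduced \emph{regional tile grammars}, which include the last two families and allow a rule to cut a rectangle into smaller ones in an arbitrary pattern. Their main theorem states that parsing remains polynomial. The bound is $O((mn)^{2|N|+2})$, where $N$ is the set of nonterminals, and we know of no later improvement. It leaves open how the exponent really depends on the grammar, and whether it has to depend on it at all.

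We first give a parser that runs in time $O((mn)^{4.5\sqrt{r+1}})$, where $r\le|N|$ is the largest number of regions created by a rule. The reason for the square root is that the regions of a rule constrain one another only through a planar graph. More precisely, we attach a \emph{width} $w$ to the grammar, and parse square pictures in time $O(n^w)$. A second algorithm takes the grammar as part of the input, runs in time $(|G|mn)^{O(\sqrt{|N|})}$ with absolute constants, and also handles tile grammars that are not regional.

We then show that these bounds are optimal among \emph{monotone} parsers, which include the algorithms of CKY type. For every $w\ge6$, some grammar of width $w$ requires $n^{w-o(1)}$ operations. Thus the exponent is exactly $k+4$ for \prusa{}'s rules with $k\ge 2$ rows, and in the worst case it is $\Theta(\sqrt{|N|})$. It also follows that regional tile grammars have no normal form with rules of bounded size.

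For unrestricted algorithms, a proof that the exponent is unbounded would separate P from NP. Such bounds used to be derived from the Exponential Time Hypothesis, whose refutation was announced in October 2026 (see \cite{MIT,Molter}). We prove equivalences instead. Up to constant factors, the parsing exponent is that of detecting planar subgraphs with $\Theta(r)$ vertices. It is bounded if and only if $k$-Clique has an exponent independent of $k$.

Several of our tools come from other areas. Dynamic programming on tree decompositions is classical for constraint problems \cite{Freuder}, and Gildea applied it to the rules of string grammars \cite{Gildea}. Our second algorithm guesses separators in the manner of \cite{ACP,MP}. The lower bound combines the approximation method of Razborov, Alon and Boppana \cite{Razborov,AB} with the parity constraints used by Atserias, Bulatov and Dalmau \cite{ABD}.

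Section~\ref{sec:basic} fixes the notation, and Section~\ref{sec:shapes} studies the geometry of a rule. The two algorithms are in Section~\ref{sec:parsing}. Section~\ref{sec:lower} compares them with all monotone parsers and with unrestricted algorithms. The last section collects the bounds and says what remains open.

\section{Basic definitions}\label{sec:basic}

The grammars are those of \cite{PCC}, described here in geometric terms.

\begin{definition}
A \emph{picture} of size $(m,n)$ is an array $p$ of letters with $m$ rows and $n$ columns. Pixel $(i,j)$ is identified with the square $[i-1,i]\times[j-1,j]$, the first coordinate growing downwards. Pixels outside the picture hold the symbol $\#$. A \emph{subdomain} is a nonempty rectangle made of pixels of $p$.

The \emph{tile} at an integer point of $[0,m]\times[0,n]$ is the $2\times2$ array of the pixels around that point. For a set $\omega$ of tiles, $LOC(\omega)$ is the set of pictures all of whose tiles belong to $\omega$.
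\end{definition}

\begin{definition}
A \emph{tile grammar} (TG) is a tuple $G=(\Sigma,N,S,R)$ of terminals, nonterminals, starting symbol and rules. A \emph{fixed size} rule is $A\to c$, with $c\in\Sigma$. A \emph{variable size} rule is $A\to\omega$, where $\omega$ is a set of tiles over $N\cup\{\#\}$, none of which contains a nonterminal exactly three times. In a picture $q\in LOC(\omega)$, the maximal side-connected sets of pixels with the same symbol are then rectangles. They are the \emph{regions} of $q$, and the symbol of a region $F$ is its \emph{label} $\lambda(F)$.

Derivation is defined inductively. A nonterminal $A$ \emph{derives} the one-pixel picture $c$ if $A\to c$ is a rule. It derives $p$ if there are a rule $A\to\omega$ and a picture $q\in LOC(\omega)$ of the size of $p$ such that, for every region $F$ of $q$, $\lambda(F)$ derives the subpicture of $p$ on $F$. The language $L(G)$ is the set of pictures derived by $S$.

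The grammar is \emph{regional} (RTG) if, in each such $q$, distinct regions have distinct labels. We then write $r(G)\le|N|$ for the largest number of regions of such a picture.
\end{definition}

The \emph{parsing problem} is to decide whether $p\in L(G)$. Unless stated otherwise $G$ is fixed, and constants may depend on it.

An algorithm of CKY type infers items from other items by steps that depend only on positions, and every proof of the final item reads each pixel once. Hence it works unchanged when every pixel holds a set of candidate letters. This motivates the next definition.

\begin{definition}\label{def:monotone}
Let $P$ be an array of size $(m,n)$ of subsets of $\Sigma$. A picture $p$ is a \emph{reading} of $P$ if $p(i,j)\in P(i,j)$ for all $i,j$. A \emph{monotone parser} for a language $L$ and size $(m,n)$ is a circuit of binary AND and OR gates, with the constants and the truth values of $c\in P(i,j)$ as inputs, that decides whether $P$ has a reading in $L$. Its \emph{size} is its number of gates.
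\end{definition}

The parsers of \cite{Kolam,PCC} are of this kind. The definition mentions only the language, so a monotone parser need not follow any grammar.

Last, a \emph{tree decomposition} of a graph is a tree whose nodes carry sets of vertices, called \emph{bags}. Every edge must lie in some bag, and the bags containing a given vertex must form a nonempty subtree. The \emph{treewidth} is the least $k$ for which all bags can have at most $k+1$ elements. We use the following known facts.

\begin{proposition}\label{facts}
Let $H$ be a graph with $h$ vertices and treewidth $k$.
\begin{enumerate}
\item In a tree decomposition, every clique lies in a bag. Moreover, $k$ is at least the minimum degree of $H$ \cite{Bodlaender}.
\item The vertices can be ordered as $v_1,\dots,v_h$ so that, for all $i$, the component of $v_i$ in the subgraph induced by $v_i,\dots,v_h$ has at most $k$ neighbours in the rest of $H$. (This is a reversed elimination ordering \cite{Bodlaender}.)
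\item If $H$ is planar, then $k+1\le1.5\sqrt{4.5h}$. (Its branchwidth is at most $\sqrt{4.5h}$ \cite{FT}, and $k+1$ is at most the larger of $2$ and $1.5$ times the branchwidth \cite{RS}.)
\item One can choose a component $\beta(X)$ of $H-X$ for every set $X$ of at most $k$ vertices, so that $X\subseteq Y$ implies $\beta(Y)\subseteq\beta(X)$ \cite{ST}.
\end{enumerate}
\end{proposition}

\section{Shapes of rules}\label{sec:shapes}

To apply a rule one chooses a pattern of regions, and then the coordinates of its lines. We separate these two choices.

\begin{definition}
Let $q\in LOC(\omega)$ for a variable size rule $A\to\omega$. A \emph{junction} is a corner of a region. The junctions cut the boundaries of the regions into \emph{edges}. The resulting plane graph, with the direction of each edge and the label of each face, is the \emph{shape} of $q$. Shapes are taken up to isomorphism, and the shape of $q$ is also called a shape of $\omega$.

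A \emph{segment} is a maximal path made only of horizontal edges, or only of vertical edges. The four outer segments form the \emph{frame}. For an edge $e$, let $e^-$ and $e^+$ be the segments perpendicular to $e$ through its first (left or upper) end and its second end.

A \emph{drawing} of a shape is a map $f$ from its segments to the integers such that every edge $e$ has positive \emph{length} $f(e^+)-f(e^-)$.
\end{definition}

Every junction lies on one horizontal and one vertical segment. A drawing therefore places each junction at an integer point, and maps each region $F$ to a rectangle $f(F)$.

A shape also determines three kinds of tiles. The tile of a junction shows the labels in the four quadrants around it. The tile of an edge shows twice the two labels on its sides. The tile of a region is filled with its label.

\begin{lemma}\label{redraw}
Let $f$ be a drawing of a shape $\rho$. The rectangles $f(F)$ partition the rectangle bounded by the frame, and they are the regions of a picture $q_f$ of shape $\rho$. The tiles of $q_f$ are those of all junctions, of the edges of length at least $2$, and of the regions with height and width at least $2$.
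\end{lemma}

\begin{pf}
The clockwise boundary of $F$ is mapped to the clockwise boundary of $f(F)$, traversed once. In the sum of these boundaries the inner edges cancel, and the frame remains. Taking winding numbers around the centre of a pixel shows that the pixel lies in exactly one $f(F)$ if it is inside the frame, and in none otherwise.

An integer point inside or on the frame is interior to some $f(F)$, or interior to the image of an edge, or the image of a junction. In each case the four pixels around it lie in the images of the faces that occupy the corresponding quadrants in $\rho$. This gives the list of tiles. It also shows that the rectangles meet exactly as the regions of $\rho$ do. \qed
\end{pf}

Clearly every picture of shape $\rho$ is some $q_f$. If $\rho$ is a shape of $\omega$, we call $f$ an \emph{$\omega$-drawing} when $q_f\in LOC(\omega)$. The junction tiles of $\rho$ belong to $\omega$. So, by Lemma~\ref{redraw}, the $\omega$-drawings are the integer assignments that satisfy these conditions:
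\begin{itemize}
\item[(E)] every edge has positive length, and length $1$ if its tile is not in $\omega$;
\item[(R)] every region whose tile is not in $\omega$ has height $1$ or width $1$.
\end{itemize}

Conversely, any shape with distinct labels can be written as a regional rule.

\begin{lemma}\label{rule}
Let $\rho$ have distinct labels, and let $\omega_\rho$ consist of the tiles of its junctions, edges and regions. Then $LOC(\omega_\rho)$ is the set of all pictures of shape $\rho$.
\end{lemma}

\begin{pf}
One inclusion is Lemma~\ref{redraw}. Let $q\in LOC(\omega_\rho)$. The tile at a junction $u$ of $q$ shows a corner of a region. As the labels of $\rho$ are distinct, it is the tile of a unique junction $\varphi(u)$ of $\rho$. This tile tells in which directions edges leave the junction, and which labels flank them. In $\rho$, an edge is determined by its direction and by the labels on its two sides. Hence $\varphi$ maps the edges at $u$ bijectively to the edges at $\varphi(u)$, preserving directions and labels. So $\varphi$ is a covering map between connected graphs. The top-left corner of the frame has only one preimage, and therefore $\varphi$ is an isomorphism. \qed
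\end{pf}

We now define the parameter that governs parsing time.

\begin{definition}
The graph $\Gamma_0(\rho)$ has the segments of $\rho$ as vertices. Two segments are adjacent if they carry sides of a common region, or if both belong to the frame. The graph $\Gamma(\rho)$ is obtained by also joining $e^-$ to $e^+$ for every edge $e$. The shape is \emph{rigid} if the two graphs coincide.

Let $w_0(\rho)$ and $w(\rho)$ be their treewidths plus one. We call $w(\rho)$ the \emph{width} of $\rho$. The width $w(G)$ of an RTG is the largest width of a shape of its rules (or $4$, if there is none).
\end{definition}

\begin{example}\label{ex:grid}\emph{\prusa{}'s rules.}
The right part of such a rule is an array of symbols with $a$ rows and $b$ columns. As in \cite{PCC}, terminals and repeated nonterminals are first replaced by fresh nonterminals, with rules that restore them. The rule is then $A\to\omega_\rho$, where $\rho$ is the $a\times b$ grid.

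This shape is rigid, with horizontal segments $y_0,\dots,y_a$ and vertical segments $x_0,\dots,x_b$. Let $a,b\ge2$. Then $\Gamma(\rho)$ consists of a cycle on the $y_i$, a cycle on the $x_j$, and all edges $y_ix_j$. Its minimum degree is $\min(a,b)+3$. The bags
\[
\{y_0,\dots,y_a\}\cup\{x_0,x_{j-1},x_j\},\qquad 1\le j\le b,
\]
arranged in a path, form a tree decomposition, and rows and columns can be exchanged. Hence $w(\rho)=\min(a,b)+4$. If $a=1$ or $b=1$, the same bags give $w(\rho)\le5$.
\end{example}

\begin{example}\label{ex:pinwheel}\emph{The pinwheel.}
The shape of
\[
\begin{array}{|ccc|}\hline A&A&B\\ D&E&B\\ D&C&C\\\hline\end{array}
\]
is rigid and has eight segments. In $\Gamma(\rho)$, each of them is adjacent to all the others but one. Hence $w(\rho)=7$.
\end{example}

In general $\Gamma(\rho)$ is far from planar, as the grid shows. Planarity is recovered by looking at junctions rather than segments. Let $J(\rho)$ be the graph of the shape, with one \emph{diagonal} added in each region, from its top-left to its bottom-right corner. We also add a diagonal for the frame, drawn through the outer face. Finally, the \emph{contact graph} of $\rho$ has the regions as vertices, two of them being adjacent if they have a common point.

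\begin{proposition}\label{planar}
Let $\rho$ have $r$ regions, and put $t=4.5\sqrt{r+1}$. Then $J(\rho)$ is planar and has at most $2r+2$ vertices. The graph $\Gamma(\rho)$ has a tree decomposition in which every bag holds at most $t$ horizontal and at most $t$ vertical segments. The contact graph has treewidth less than $4t$.
\end{proposition}

\begin{pf}
Planarity is clear. Except for the four corners of the frame, every junction is a corner of at least two regions. So the number $j$ of junctions satisfies $2(j-4)+4\le4r$, that is, $j\le2r+2$. By Proposition~\ref{facts}(3), $J(\rho)$ has a tree decomposition with bags of size at most $1.5\sqrt{4.5(2r+2)}=t$.

In every bag, replace each junction by the two segments through it. The junctions of a segment form a path, so the bags containing that segment form a subtree. The segments $e^-$ and $e^+$ pass through the ends of $e$. The four sides of a region, or of the frame, pass through the ends of its diagonal. Hence every edge of $\Gamma(\rho)$ lies in a bag.

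For the contact graph, replace each junction by the regions containing it, of which there are at most four. The junctions on the boundary of a region form a cycle, and two regions with a common point have a common junction. So this is again a tree decomposition. \qed
\end{pf}

\section{Parsing algorithms}\label{sec:parsing}

\subsection{Regional tile grammars}

The algorithm of \cite{PCC} tries all positions of all regions for each subdomain. Ours places the segments one bag at a time, and shares the partial results among different subdomains. We describe it for an array $P$ of sets of letters, of size $(m,n)$. An ordinary picture is the case in which all the sets are singletons.

By Proposition~\ref{planar}, an RTG has finitely many shapes. They can be listed in advance, because each occurs in a picture of size at most $(2r(G),2r(G))$. Indeed, shrinking every gap between consecutive coordinates to at most $2$ preserves (E) and (R).

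Steps that create a single region are treated separately. For a subdomain $d$, we write $A\leadsto_dB$ if $B$ is reached from $A$ by zero or more such steps on $d$. By Lemma~\ref{redraw}, this relation depends only on which sides of $d$ have length $1$.

For each rule $B\to\omega$ and each shape $\rho$ of $\omega$ with at least two regions, fix a tree decomposition of $\Gamma(\rho)$. Root it at a bag containing the frame, and assign each region to a node whose bag contains its four sides. Both choices are possible by Proposition~\ref{facts}(1). Let $X_z$ be the bag of node $z$, and let $Y_z$ be its intersection with the bag of the parent. For the root, $Y_z$ is the frame.

From now on, drawings are required to lie within $[0,m]\times[0,n]$. An assignment of coordinates to some of the segments is \emph{feasible} if it extends to an $\omega$-drawing. Feasibility does not depend on the content of $P$. It can be tested with $O(1)$ arithmetic operations, because (E) and (R) form a bounded number of difference constraints, or alternatives between two of them.

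The two procedures are in Figure~\ref{fig:parser}. Their values are stored, so that none is computed twice. The answer is \textit{Derive}$(S,d)$, where $d$ is the whole domain.

\begin{figure}
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
\textbf{Procedure} \textit{Derive}$(A,d)$:\\
\>\textbf{for each} $B$ with $A\leadsto_dB$:\\
\>\>\textbf{if} $d$ is a pixel $(i,j)$, and $B\to c$ is a rule with $c\in P(i,j)$, \textbf{then return} \textit{True};\\
\>\>\textbf{for each} rule $B\to\omega$ and shape $\rho$ of $\omega$ with at least two regions:\\
\>\>\>let $z$ be the root for $\omega$ and $\rho$, and let $h$ place the frame on the boundary of $d$;\\
\>\>\>\textbf{if} \textit{Fill}$(z,h)$ \textbf{then return} \textit{True};\\
\>\textbf{return} \textit{False}.\\[1.5ex]
\textbf{Procedure} \textit{Fill}$(z,h)$, where $h$ assigns coordinates to $Y_z$:\\
\>\textbf{for each} feasible assignment $g$ to $X_z$ that extends $h$:\\
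\>\>\textbf{if} \textit{Derive}$(\lambda(F),g(F))$ for every region $F$ assigned to $z$,\\
\>\>\textbf{and} \textit{Fill}$(z',g|_{Y_{z'}})$ for every child $z'$ of $z$, \textbf{then return} \textit{True};\\
\>\textbf{return} \textit{False}.
\end{tabbing}
\caption{The parser for a fixed RTG.}\label{fig:parser}
\end{figure}

\subsubsection{Correctness and complexity}

Both rest on the fact that drawings can be combined along the tree.

\begin{lemma}\label{glue}
Let $z$ be a node other than the root, and let $f,f'$ be $\omega$-drawings that agree on $Y_z$. The assignment equal to $f'$ on the bags of the subtree of $z$, and to $f$ on all other bags, is an $\omega$-drawing.
\end{lemma}

\begin{pf}
A segment that occurs in bags of both kinds belongs to $Y_z$, so the assignment is well defined. Each condition in (E) and (R) involves a clique of $\Gamma(\rho)$. This clique lies in a bag, where the assignment coincides with $f$ or with $f'$. \qed
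\end{pf}

\begin{theorem}\label{correct}
The calls in Figure~\ref{fig:parser} have no cyclic dependencies, and \textit{Derive}$(A,d)$ is true if and only if $A$ derives a reading of the part of $P$ on $d$.
\end{theorem}

\begin{pf}
Suppose that \textit{Derive}$(A,d)$ reaches \textit{Derive}$(A',d')$ through calls of \textit{Fill} only. These calls descend a path of the tree. They choose feasible assignments to its bags, and consecutive assignments agree where they overlap. Applying Lemma~\ref{glue} down the path gives one $\omega$-drawing that extends them all. By Lemma~\ref{redraw}, $d'$ is one of at least two rectangles that partition $d$, so it has smaller area. This excludes cycles.

Next we claim that \textit{Fill}$(z,h)$ is true if and only if some $\omega$-drawing $f$ extends $h$ and makes \textit{Derive}$(\lambda(F),f(F))$ true for all regions $F$ assigned to the subtree of $z$. We use induction on the height of $z$. If such an $f$ exists, then $g=f|_{X_z}$ succeeds. Conversely, suppose that $g$ succeeds. Take a drawing that extends $g$, and use Lemma~\ref{glue} to insert, one child at a time, the drawings given by the induction hypothesis. An insertion changes neither $X_z$ nor the bags in the subtrees of the other children. The resulting drawing is as required.

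At the root, the claim says that some picture of $LOC(\omega)$ with shape $\rho$, placed on $d$, has \textit{Derive} true on all its regions. Any derivation begins with zero or more one-region steps, followed by a fixed size rule or by a step with at least two regions. The regions are disjoint, so their readings can be chosen independently. The theorem follows by induction on the area of $d$. \qed
\end{pf}

\begin{theorem}\label{upper}
Let $G$ be an RTG, and let $r=r(G)\le|N|$. Pictures of size $(m,n)$ can be parsed in time
\[
O\bigl((mn)^{4.5\sqrt{r+1}}\bigr),
\]
and also in time $O(\max(m,n)^{w(G)})$. There are monotone parsers for $L(G)$ whose size satisfies the same bounds.
\end{theorem}

\begin{pf}
There are $O(m^2n^2)$ values of \textit{Derive}, each needing $O(1)$ operations. Over all calls of \textit{Fill} at a node $z$, each assignment to $X_z$ is examined at most once, at cost $O(1)$. If $X_z$ has $a$ horizontal and $b$ vertical segments, there are $O(m^an^b)$ such assignments. The decompositions of Proposition~\ref{planar} give the first bound, and decompositions with smallest bags give the second.

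Each stored value is an OR of ANDs of other values and of inputs $c\in P(i,j)$. This system of equations depends only on $G$, $m$ and $n$, and it is acyclic by Theorem~\ref{correct}. It is therefore a monotone parser of the stated size. \qed
\end{pf}

For small $r$ one can use a single bag. There are at most $r+1$ segments in each direction, which gives time $O((mn)^{r+1})$. By Example~\ref{ex:grid}, \prusa{} grammars whose rules have at most $a$ rows are parsed in time $O(m^{a+1}n^3)$, whatever the number of columns.

\subsection{Arbitrary tile grammars}

The constant in Theorem~\ref{upper} includes the number of shapes, which may be exponential in $|N|$. We can avoid listing them by guessing the shape during the computation. Regionality then becomes unnecessary. Below, $|G|$ is the length of the description of $G$, and all constants are absolute.

\begin{theorem}\label{uniform}
There is an algorithm that receives a TG $G$, a picture $p$ of size $(m,n)$, and a bound $k\ge1$ on the treewidth of the contact graphs of all shapes of the rules of $G$. It decides whether $p\in L(G)$ in time $(|G|mn)^{O(k)}$. In particular, RTGs can be parsed in time $(|G|mn)^{O(\sqrt{|N|})}$ when the grammar is part of the input.
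\end{theorem}

\begin{pf}
We process the subdomains $d$ by increasing area, and compute the nonterminals that derive the subpicture on $d$. Fixed size rules and one-region steps are handled as before. It remains to test whether a rule $A\to\omega$ applies to $d$ with at least two regions.

A \emph{piece} is a proper subdomain of $d$, together with a label that derives its content. A set $X$ of pieces with no common pixels is \emph{consistent} if it meets two requirements. First, pieces that share a boundary of positive length have different labels. Second, $\omega$ contains every tile of $d$ whose pixels are all covered by $X$ or outside $d$; here covered pixels are read as their labels and outside pixels as $\#$. We must decide whether $d$ has a consistent partition into pieces.

Two sets of pixels \emph{touch} if they have a common point, and components are taken with respect to this relation. Let $X$ be a set of at most $k$ pieces, and let $U$ be a component of the pixels of $d$ not covered by $X$. Call $(X,U)$ \emph{solved} if there is a piece $e\subseteq U$ such that:
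\begin{itemize}
\item $X\cup\{e\}$ is consistent;
\item for each component $U'$ of $U\setminus e$, the set $X'$ of members of $X\cup\{e\}$ that touch $U'$ has at most $k$ elements, and $(X',U')$ is solved.
\end{itemize}
Here $U'$ is again a component of the pixels not covered by $X'$. There are at most $|N|m^2n^2$ pieces, and $U$ is determined by $X$ and one pixel. So all solved pairs can be found, by increasing size of $U$, in time $(|G|mn)^{O(k)}$. We claim that $(\emptyset,d)$ is solved exactly when a consistent partition exists.

If $(\emptyset,d)$ is solved, the pieces chosen in the recursion partition $d$. Each consistency requirement concerns pieces that touch pairwise. Such pieces are chosen along one branch of the recursion, because different components do not touch. When the last of them is chosen, in some pair $(X,U)$, the others touch $U$ and hence still belong to $X$. So the requirement has been checked.

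Conversely, take a consistent partition. Its pieces are the regions of a picture in $LOC(\omega)$. Order them as $v_1,\dots,v_h$ by applying Proposition~\ref{facts}(2) to the contact graph, and always choose as $e$ the first piece in $U$. By induction, every $U$ that arises is the component of its first piece $v_i$ in the subgraph induced by $v_i,\dots,v_h$. The corresponding $X$ is the set of its neighbours, so $|X|\le k$. Hence $(\emptyset,d)$ is solved.

For an RTG, Proposition~\ref{planar} allows $k=\lceil18\sqrt{|N|+1}\,\rceil$. \qed
\end{pf}

The theorem covers rules that create unboundedly many regions, for instance two misaligned rows of bricks. Such rules are not regional.

\section{Comparison with other parsers}\label{sec:lower}

All our lower bounds start from the following problem, known as coloured subgraph isomorphism. We write $[D]=\{1,\dots,D\}$.

\begin{definition}
Let $H$ be a graph with vertex set $V$. An instance of $\SUB(H,D)$ gives a relation $C_{uv}\subseteq[D]^2$ for each edge $uv$, with $C_{vu}=C_{uv}^{-1}$. It is \emph{solvable} if some $x\in[D]^V$ has $(x_u,x_v)\in C_{uv}$ for all edges $uv$. We also regard $\SUB(H,D)$ as a monotone Boolean function of the truth values of $(i,j)\in C_{uv}$.
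\end{definition}

\subsection{Encoding constraints in pictures}

\begin{proposition}\label{encode}
Let $\rho$ be a shape with $r\ge2$ regions and distinct labels. There is an RTG $G_\rho$, with $O(r)$ symbols and rules, whose variable size rules are $A\to\omega_\rho$ and \prusa{} rules with at most two rows and two columns. There is also an integer $K=O(r)$ such that, for $n\ge KD$:
\begin{enumerate}
\item from an instance of $\SUB(\Gamma_0(\rho),D)$ one can write down, in time $O(n^2)$, a picture of size $(n,n)$ that is in $L(G_\rho)$ if and only if the instance is solvable;
\item a monotone parser for $L(G_\rho)$ and size $(n,n)$ yields a monotone circuit for $\SUB(\Gamma_0(\rho),D)$ with no more gates.
\end{enumerate}
\end{proposition}

\begin{pf}
\emph{The grammar.} The nonterminal $Z$ has the rules $Z\to c$ for all terminals $c$, and the two rules that concatenate $Z$ with itself horizontally and vertically. So $Z$ derives every picture. The starting rules are
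\[
S\to\grid ZZZ{S_1},\quad S_1\to\grid{S_2}ZZZ,\quad
S_2\to\grid Z{B_\uparrow}{B_\leftarrow}A,\quad A\to\omega_\rho .
\]
We call \emph{boxes} the labels of $\rho$ together with $B_\uparrow$ and $B_\leftarrow$. Each box $B$ is divided into four \emph{quarters}, and each quarter $Q$ is divided again:
\[
B\to\grid{B^1}{B^2}{B^3}{B^4},\qquad Q\to\grid{Q^1}{Q^2}{Q^3}{Q^4},\qquad
Q^1\to\grid{c_{Q,1}}ZZZ .
\]
The rules for $Q^2,Q^3,Q^4$ are like the last one, with $c_{Q,2},c_{Q,3},c_{Q,4}$ in the top-right, bottom-left and bottom-right position. The terminals are the letters $c_{Q,i}$ and a blank $\square$. Thus $Q$ derives exactly the pictures with at least four rows and four columns that hold $c_{Q,1},\dots,c_{Q,4}$ in their corners.

The sides of the quarters lie on the following \emph{lines}: the segments of $\rho$, the top side of $B_\uparrow$, the left side of $B_\leftarrow$, and, for each box $B$, its horizontal cut $u_B$ and its vertical cut $v_B$. A \emph{placement} gives the lines integer coordinates strictly between $0$ and $n$. It must restrict to a drawing of $\rho$, and give all quarters positive height and width. By Lemmas~\ref{redraw} and~\ref{rule}, a picture of size $(n,n)$ is in $L(G_\rho)$ if and only if there is a placement in which every quarter has height and width at least $4$ and finds its four letters in its corners.

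\emph{The picture.} Fix a placement $o$ with coordinates at most $K_0=O(r)$, and put $K=4(K_0+1)$. We say that line $\ell$ has \emph{value} $x\in[D]$ when its coordinate is
\[
4D\,o(\ell)+2x .
\]
If $o(\ell)<o(\ell')$, the coordinate of $\ell'$ exceeds that of $\ell$ by at least $2D+2\ge4$, whatever their values. So every choice of values is a placement in which all quarters are large enough.

Given an instance, we extend its relations to other pairs of lines. Two sides of a box that do not form an edge of $\Gamma_0(\rho)$ get the full relation $[D]^2$, and so does the pair $u_B,v_B$. If $B$ has top $u$, bottom $u'$, left side $v$ and right side $v'$, we put
\[
C_{uv_B}=C_{vu_B}=\{(x,x)\mid x\in[D]\},\qquad
C_{v_Bu'}=C_{uu'},\qquad C_{u_Bv'}=C_{vv'} .
\]
Now consider corner $i$ of a quarter $Q$, where a horizontal line $\ell$ meets a vertical line $\ell'$. For every $(x,x')\in C_{\ell\ell'}$, write $c_{Q,i}$ in the pixel that is corner $i$ of $Q$ when $\ell$ and $\ell'$ have values $x$ and $x'$. All other pixels of the picture $p$ are blank.

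Each pixel is a candidate for at most one tuple $(Q,i,x,x')$. Indeed, it has exactly one corner with two even coordinates. This point determines $o(\ell),o(\ell'),x,x'$, and the position of the pixel with respect to it determines $i$. The quarters do not overlap in the placement $o$, so $Q$ is determined too.

\emph{Correctness.} By construction, $p\in L(G_\rho)$ if and only if the lines can be given values that satisfy the relations at all corners of all quarters. In a box $B$ with sides $u,u',v,v'$, the cut $v_B$ must copy the value of $u$, and $u_B$ must copy that of $v$. So the relations of $B$ can be satisfied exactly when the values of its sides satisfy all six relations among them. Every edge of $\Gamma_0(\rho)$ joins two sides of a box: for opposite sides of the frame, the box is $B_\uparrow$ or $B_\leftarrow$. This proves the first statement.

For the second, let $P(i,j)=\{\square,p(i,j)\}$. Blanks are produced only by $Z$, so replacing a blank by another letter preserves membership in $L(G_\rho)$. Hence $P$ has a reading in $L(G_\rho)$ if and only if $p\in L(G_\rho)$. Each input $c\in P(i,j)$ of the parser is either a constant or an input of $\SUB(\Gamma_0(\rho),D)$. \qed
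\end{pf}

\subsection{Monotone parsers}

We need the exact monotone exponent of $\SUB(H,D)$. For cliques it is due to Alon and Boppana \cite{AB}. For a graph of treewidth $k$, the lower bound recalled in \cite{KR} has an exponent between $\Omega(k/\log k)$ and $k+1$, and the exponent $k+1$ is known for monotone arithmetic circuits \cite{KPR}. Lifting theorems \cite{GGKS} give another route from width to monotone size. We include a direct proof for Boolean circuits.

It uses the sunflower lemma \cite{ER}: among more than $j!\,(b-1)^j$ distinct sets of size $j$, there are $b$ sets whose pairwise intersections all equal one set, the \emph{core}.

\begin{proposition}\label{monotoneSUB}
Let $H$ be a fixed connected graph of treewidth $w-1\ge2$. Every monotone circuit for $\SUB(H,D)$ has $\Omega(D^w/\log^{2w}D)$ gates.
\end{proposition}

\begin{pf}
Let $H=(V,E)$, fix $v_0\in V$, and take $\beta$ from Proposition~\ref{facts}(4).

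\emph{Test inputs.} For $x\in[D]^V$, the \emph{positive test} $x$ is the solvable instance with $C_{uv}=\{(x_u,x_v)\}$.

For a vertex $v$, let $\Delta_v$ be the set of 0/1 vectors, indexed by the edges at $v$, whose sum is odd if $v=v_0$ and even otherwise. Choose $\chi(v,i)\in\Delta_v$ uniformly and independently for all $v\in V$ and $i\in[D]$. The \emph{negative test} $\chi$ has $(i,j)\in C_{uv}$ exactly when $\chi(u,i)$ and $\chi(v,j)$ agree on the edge $uv$. It is never solvable. In a solution, the sum of all entries of the chosen vectors would be odd, although it counts each edge twice.

For $\zeta\in\{0,1\}^E$, let $\zeta_v$ be its restriction to the edges at $v$. Call $v$ a \emph{defect} of $\zeta$ if $\zeta_v\notin\Delta_v$. For $|X|<w$, a tuple indexed by $X$ is \emph{good} if it equals $(\zeta_v)_{v\in X}$ for some $\zeta$ that has exactly one defect, located in $\beta(X)$. The entries of a good tuple belong to the sets $\Delta_v$, and the following properties hold for $X\subseteq Y$ with $|Y|<w$.
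\begin{itemize}
\item[(a)] The empty tuple is good. Take $\zeta=0$, and note that $\beta(\emptyset)=V$.
\item[(b)] A good tuple on $Y$ restricts to a good tuple on $X$, since $\beta(Y)\subseteq\beta(X)$.
\item[(c)] A good tuple on $X$ extends to a good tuple on $Y$. Flip $\zeta$ along a path in $\beta(X)$ from the defect to a vertex of $\beta(Y)$. This moves the defect to that vertex and changes no edge incident with $X$.
\end{itemize}

\emph{Approximators.} A \emph{term} is a map $\sigma\colon X\to[D]$ with $X\subseteq V$ and $|X|<w$, viewed as a set of pairs. It accepts the positive test $x$ if $x$ extends $\sigma$. It accepts the negative test $\chi$ if $(\chi(v,\sigma(v)))_{v\in X}$ is good. Put $\delta=4^{-|E|}$, so that $\prod_v|\Delta_v|\le1/\delta$. By (a) and (c), every term accepts $\chi$ with probability at least $\delta$. A set of terms accepts a test if one of its members does. Let
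\[
b=\lceil\delta^{-1}w\ln D\rceil,\qquad \Lambda=2^{|V|}\,w!\,b^w .
\]

Suppose that a set has more than $w!\,b^w$ terms with the same domain $Y$. Then $b$ of them form a sunflower, whose core is a term with domain $X\subset Y$. We \emph{pluck} the sunflower by replacing these $b$ terms with the core. No positive test is lost.

To bound the negative tests gained, condition on values of $\chi$ that make the core accept, and fix a good extension to $Y$ by (c). Outside the core, the $b$ terms use pairwise disjoint sets of pairs $(v,i)$. So they realize this extension independently, each with probability at least $\delta$. Hence the probability that the core accepts while none of the $b$ terms does is at most $(1-\delta)^b\le D^{-w}$. Each plucking reduces the number of terms, and when no more plucking is possible at most $\Lambda$ terms remain.

We attach a set of at most $\Lambda$ terms to every node of the circuit. The constants $0$ and $1$ get the empty set and the set containing the empty term. The input $(i,j)\in C_{uv}$ gets the single term $\{(u,i),(v,j)\}$. This term agrees with the input on positive tests, and it accepts a negative test only if the input is true.

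At an OR gate we take the union of the two incoming sets, and pluck as long as possible. At an AND gate we form all unions $\sigma\cup\sigma'$, with one member from each incoming set, that are terms. Then we pluck as long as possible. By (b), such a union accepts $\chi$ only if both $\sigma$ and $\sigma'$ do. A discarded union either is not a map, or fixes at least $w$ coordinates of $x$.

Compare the set attached to a gate with the AND or OR of its two incoming sets. It loses at most a fraction $\Lambda^2D^{-w}$ of the positive tests. Since at most $\Lambda^2$ pluckings occur, it gains a negative test with probability at most $\Lambda^2D^{-w}$.

\emph{Conclusion.} Let the circuit have $s$ gates. If the set at the output is empty, every positive test is lost at some gate, so $s\Lambda^2D^{-w}\ge1$. Otherwise that set accepts $\chi$ with probability at least $\delta$, whereas the circuit never does, so $s\Lambda^2D^{-w}\ge\delta$. In both cases $s\ge\delta D^w/\Lambda^2$, and $\Lambda=O(\log^wD)$. \qed
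\end{pf}

\begin{theorem}\label{lower}
Let $\rho$ be a shape with at least two regions and distinct labels, and put $w_0=w_0(\rho)$. Every monotone parser for $L(G_\rho)$ and size $(n,n)$ has size
\[
\Omega\bigl(n^{w_0}/\log^{2w_0}n\bigr).
\]
If $\rho$ is rigid and has width $w\ge6$, the least size of such a parser is $n^{w-o(1)}$.
\end{theorem}

\begin{pf}
The graph $\Gamma_0(\rho)$ is connected and contains a clique on four vertices. Apply Propositions~\ref{encode} and~\ref{monotoneSUB} with $D=\lfloor n/K\rfloor$. By Example~\ref{ex:grid}, the auxiliary rules of $G_\rho$ have width at most $6$. So in the rigid case $w(G_\rho)=w=w_0$, and Theorem~\ref{upper} gives the matching bound $O(n^w)$. \qed
\end{pf}

For instance, the pinwheel has exponent exactly $7$. Grids show that both bounds of Theorem~\ref{upper} are optimal, the first up to a constant factor in the exponent.

\begin{corollary}\label{grids}
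For every $k\ge2$ there is a \prusa{} grammar $G$, with $r(G)=k^2$, $|N|=O(k^2)$ and width $k+4$, whose smallest monotone parsers for size $(n,n)$ have size $n^{k+4-o(1)}$.
\end{corollary}

The size of the smallest monotone parser depends only on the language. Comparing this corollary with Theorem~\ref{upper} therefore gives a statement about generative power.

\begin{corollary}
The language of Corollary~\ref{grids} is generated by no RTG of width less than $k+4$, and by no RTG $G'$ with $9\sqrt{r(G')+1}<k+4$. Hence the RTG languages form a hierarchy by width that is strict at every level from $5$ on, and RTGs have no normal form with a bounded number of regions per rule.
\end{corollary}

\subsection{Unrestricted algorithms}

The \emph{exponent} of a language is the infimum of the numbers $c$ such that it can be recognized in time $O((mn)^c)$. Let $\tau(r)$ be the supremum of the exponents of $L(G)$ over the RTGs with $r(G)\le r$.

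Similarly, the exponent of a fixed graph $H$ is the infimum of the numbers $c$ such that $\SUB(H,D)$ can be decided in time $O(D^c)$. Let $\pi(h)$ be the largest exponent of a planar graph with at most $h$ vertices. Let $\kappa(h)$ be the exponent of the complete graph on $h$ vertices, which is the usual exponent of $h$-Clique. Since the input must be read, $\tau(r)\ge1$ and $\kappa(h)\ge\pi(h)\ge2$ for $r,h\ge2$.

\begin{theorem}\label{general}
For $r,h\ge2$ and $k\ge3$,
\[
\tau(r)\le\pi(2r+2)+2,\qquad \pi(h)\le2\,\tau(3h+1),\qquad
\kappa(k)\le2\,\tau\bigl((k-1)^2\bigr).
\]
\end{theorem}

\begin{pf}
For the first inequality, process the subdomains $d$ by increasing area. Consider a rule $A\to\omega$ and a shape $\rho$ of $\omega$ with at least two regions. We test whether it applies to $d$ by one instance of $\SUB(J(\rho),(m+1)(n+1))$, in which the value of a junction is an integer point.

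The relation on an edge of $\rho$ requires its ends to be aligned and to satisfy (E). The relation on the diagonal of a region $F$ requires its ends to be the top-left and bottom-right corners of a proper subdomain of $d$. This subdomain must satisfy (R), and its content must be derived by $\lambda(F)$. The relation on the diagonal of the frame fixes the corners of $d$. By Lemma~\ref{redraw}, the solutions are exactly the successful applications of this shape. There are $O((mn)^2)$ instances, each built in time $O((mn)^2)$. By Proposition~\ref{planar}, $J(\rho)$ is planar with at most $2r+2$ vertices.

For the second inequality, let $H$ be planar with at most $h$ vertices. By \cite{TT}, its vertices can be drawn as disjoint horizontal bars, so that the two bars of each edge are joined by a vertical line meeting no other bar. Lengthen the bars slightly, so that these lines can be widened to strips and all ends of bars lie on different verticals. Enclose the bars in a frame. From both ends of each bar, draw a vertical line up and down until it meets a bar or the frame.

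This divides the frame into at most $3h+1$ rectangles. Indeed, one rectangle starts at the left side of the frame, two start at each left end of a bar, and one starts at each right end. Give them distinct labels, and let $\rho$ be the resulting shape. Each bar is a segment of $\rho$, and the bars of an edge carry the top and the bottom of a common region. So $H$ is a subgraph of $\Gamma_0(\rho)$. Put the full relation on the remaining edges, and apply Proposition~\ref{encode}, whose pictures have $O(D^2)$ pixels.

For the third inequality, let $\rho$ be the $(k-1)\times(k-1)$ grid, and number the vertices of the complete graph from $0$ to $k-1$. Put equality on the edges $y_ix_i$ of $\Gamma_0(\rho)$, the given relation $C_{ij}$ on $y_ix_j$ for $i\ne j$, and the full relation elsewhere. Then apply Proposition~\ref{encode} again. \qed
\end{pf}

\begin{corollary}
There is a constant $c$ such that every RTG language can be recognized in time $O((mn)^c)$ if and only if there is a constant $c'$ such that $k$-Clique can be decided in time $O(n^{c'})$ for every fixed $k$. If $\kappa(k)=\Omega(k)$, then $\tau(r)=\Theta(\sqrt r)$.
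\end{corollary}

The condition on Clique in the first statement is the non-uniform version of $\mathrm{FPT}=\mathrm{W}[1]$, and it holds if $\mathrm P=\mathrm{NP}$.

The last reduction also applies when the grammar is part of the input. Szeider's \emph{$k\times k$ Clique Hypothesis} \cite{Szeider,Molter} states that $\SUB(H,k)$, with $H$ complete on $k$ vertices, has no deterministic algorithm running in time $2^{o(k\log k)}$. For $D=k$, our grammar has $O(k^2)$ nonterminals, and both grammar and picture are constructed in time polynomial in $k$. This gives a bound matching Theorem~\ref{uniform}.

\begin{corollary}
Under the $k\times k$ Clique Hypothesis, no deterministic algorithm parses RTGs, given as part of the input, in time $(|G|mn)^{o(\sqrt{|N|})}$.
\end{corollary}

\section{Summary}

The table lists the exponents of $n$ obtained for pictures of size $(n,n)$. The lower bounds are unconditional, and hold for all monotone parsers of a suitable grammar in the class.

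\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
Grammars & Upper bound & Lower bound\\
\hline
RTGs, in terms of $|N|$ & $9\sqrt{|N|+1}$ & $\Omega(\sqrt{|N|})$\\
RTGs with at most $r\ge4$ regions per rule & $9\sqrt{r+1}$ & $\lfloor\sqrt r\rfloor+4$\\
RTGs of width $w\ge6$ & $w$ & $w$\\
\prusa{} grammars with at most $k\ge2$ rows per rule & $k+4$ & $k+4$\\
\hline
\end{tabular}
\end{center}

The bound of \cite{PCC} for the first row is $4|N|+4$. Three points are not settled here. We do not determine the best coefficient of $\sqrt r$, which lies between $1$ and $9$. For an individual shape that is not rigid, our two bounds $w_0(\rho)$ and $w(\rho)$ may differ. Finally, for unrestricted algorithms the lower bounds are relative to subgraph detection: by Theorem~\ref{general}, an exponent $o(\sqrt r)$ is possible for RTGs exactly when an exponent $o(\sqrt h)$ is possible for planar graphs with $h$ vertices.

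\end{document}
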